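\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{$L^{\infty}$ estimates without iteration for the Hamilton-Jacobi
equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bidaut-V\'eron and Dao on the decay and
the $L^{r}$-$L^{\infty}$ regularization of the nonnegative distributional
solutions of
\[
\left\{
\begin{array}{l}
u_{t}-\nu\Delta u+|\nabla u|^{q}=0\quad\text{in }\R^{N}\times(0,T),\\
u(0)=u_{0},
\end{array}
\right.
\]
where $q>1$, $\nu\geqq0$, and $u_{0}$ is an $L^{r}$ function or a bounded
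measure. Nothing is assumed as $|x|\rightarrow\infty$. The estimates come from
\textit{one test function}, a solution of the backward heat equation moving at
constant speed. No iteration, Sobolev inequality or regularity theory is needed.
The argument is the same for all $N,q,r$, includes the borderline cases $q=N$
and $N=2$, and gives the best constant independent of $\nu$.\bigskip

\textbf{Keywords} Viscous Hamilton-Jacobi equation; weak solutions; decay
estimates; regularizing effects; Hopf-Lax inequality.\bigskip

\textbf{A.M.S. Subject Classification} 35K15, 35K55, 35B45, 35D30
\end{abstract}

\section{Introduction}

This note is devoted to the nonnegative solutions of
\begin{equation}
u_{t}-\nu\Delta u+|\nabla u|^{q}=0 \label{eq}
\end{equation}
in $Q_{T}=\R^{N}\times(0,T)$, with $N\geqq1$, $q>1$, $\nu\geqq0$ and
$0<T\leqq\infty$.\medskip

Bidaut-V\'eron and Dao \cite[Theorem 2.2]{BiDao2} proved that \textit{every}
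such solution, whatever its behaviour for large $|x|$, is bounded at positive
times as soon as its initial value is in $L^{r}(\R^{N})$ or is a bounded
measure. They obtained two bounds, one produced by the absorption and the other
by the diffusion.\medskip

Our aim is to show that both are consequences of the inequality
\begin{equation}
u(x,t)\leqq(e^{\nu t\Delta}u_{0})(x+z)+c_{q}\,t^{-\frac{1}{q-1}}
|z|^{\frac{q}{q-1}},\qquad z\in\R^{N}, \label{idea}
\end{equation}
suitably averaged in $x$. The choice $z=0$ gives the decay of the norms and the
effect of the diffusion. \textit{Taking the $L^{r}$ norm with respect to $z$}
gives the effect of the absorption.

\section{Main results}

We write $q^{\prime}=q/(q-1)$, and $\Vert\cdot\Vert_{r}$ for the norm of
$L^{r}(\R^{N})$. Integrals in space are over $\R^{N}$ unless a domain is shown.
The cone of bounded nonnegative Radon measures is $\mathcal{M}_{b}^{+}(\R^{N})$,
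and for such a measure $\Vert u_{0}\Vert_{1}=\int du_{0}$. We set
$S(t)=e^{\nu t\Delta}$. This is the convolution with
$g_{t}(x)=(4\pi\nu t)^{-N/2}e^{-|x|^{2}/4\nu t}$ if $\nu t>0$, and the identity
if $\nu t=0$. Young's inequality will be used in the form
\begin{equation}
|\eta|^{q}+b\cdot\eta\geqq-L(b)\quad\forall\eta,b\in\R^{N},\qquad\text{where }
L(b)=(q-1)\left(|b|/q\right)^{q^{\prime}}. \label{young}
\end{equation}

\begin{definition}
A \textbf{weak solution} is a nonnegative function $u\in L_{loc}^{1}(Q_{T})$,
with $|\nabla u|\in L_{loc}^{q}(Q_{T})$, which satisfies (\ref{eq}) in
$\mathcal{D}^{\prime}(Q_{T})$. It has the Radon measure $u_{0}$ as its
\textbf{trace} if $\int u(.,t)\varphi\,dx\rightarrow\int\varphi\,du_{0}$ as
$t\rightarrow0$, for each $\varphi\in C_{c}(\R^{N})$.
\end{definition}

In \textbf{Section \ref{lemmas}} we establish our only tool, which contains the
precise form of (\ref{idea}).

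\begin{lemma}
\label{key}Let $u$ be a weak solution whose trace satisfies
$\sup_{a\in\R^{N}}u_{0}(B(a,2))<\infty$. There is a set $E\subset(0,T)$ of full
measure, equal to $(0,T)$ if $u\in C((0,T);L_{loc}^{1}(\R^{N}))$, such that the
following holds for any $t\in E$.\medskip

(i) In the sense of measures on $\R^{N}$,
\begin{equation}
u(.,t)+\int_{0}^{t}S(t-s)|\nabla u(.,s)|^{q}ds=S(t)u_{0}. \label{duh}
\end{equation}

(ii) Let $\varphi\in\mathcal{D}(\R^{N})$ with $\varphi\geqq0$ and
$\int\varphi\,dx=1$, and let $k(x)=(S(t)\varphi)(-x)$. Then
\begin{equation}
\int u(.,t)\varphi\,dx\leqq(k\ast u_{0})(z)+t^{1-q^{\prime}}L(z),\qquad
\forall z\in\R^{N}. \label{hl}
\end{equation}
\end{lemma}

In \textbf{Section \ref{cauchy}} we deduce the theorem of \cite{BiDao2}, with
explicit constants. For $r\geqq1$ we put
\[
\sigma=\frac{N}{rq+N(q-1)},\qquad\varpi=\frac{rq}{rq+N(q-1)},\qquad
K=K(N,q,r)=\int\left((1-L(y))^{+}\right)^{r}dy.
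\]

\begin{theorem}
\label{main}Let $q>1$, $\nu\geqq0$, and let $u$ be any weak solution of
(\ref{eq}).\medskip

(i) Suppose that $u\in C([0,T);L_{loc}^{r}(\R^{N}))$ and
$u(.,0)=u_{0}\in L^{r}(\R^{N})$, where $1\leqq r<\infty$. Then
$u\in C([0,T);L^{r}(\R^{N}))$, and for all $t\in(0,T)$,
\begin{align}
\Vert u(.,t)\Vert_{r} & \leqq\Vert u_{0}\Vert_{r},\label{dec}\\
\Vert u(.,t)\Vert_{\infty} & \leqq K^{-\frac{\varpi}{r}}\,t^{-\sigma}\Vert
u_{0}\Vert_{r}^{\varpi},\label{abs}\\
\Vert u(.,t)\Vert_{\infty} & \leqq(4\pi\nu t)^{-\frac{N}{2r}}\Vert u_{0}
\Vert_{r}\qquad\text{if }\nu>0. \label{dif}
\end{align}

(ii) Suppose that $u$ has a trace $u_{0}\in\mathcal{M}_{b}^{+}(\R^{N})$. Then
$u\in C((0,T);L^{1}(\R^{N}))$, and (\ref{dec})--(\ref{dif}) hold with $r=1$ for
all $t\in(0,T)$.
\end{theorem}

As usual, (ii) refers to a representative of $u$, obtained by a change on a null
set of times.\medskip

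In two borderline cases the statement of \cite{BiDao2} (we follow the arXiv
text) has a different form. For any $\varepsilon>0$, the right-hand sides of
(\ref{abs}) and (\ref{dif}) are there replaced respectively by
\begin{equation}
C(N,q,r,\varepsilon)\left(t^{-\sigma}\Vert u_{0}\Vert_{r}^{\varpi}\right)
^{1+\varepsilon}\ \text{ if }q=N,\qquad C(N,r,\nu,\varepsilon)\,
t^{-\frac{1+\varepsilon}{r}}\Vert u_{0}\Vert_{r}\ \text{ if }N=2. \label{eps}
\end{equation}
Theorem \ref{main} implies these bounds in the range where $\varepsilon$ is a
loss, namely $t^{-\sigma}\Vert u_{0}\Vert_{r}^{\varpi}\geqq1$, respectively
$t\leqq1$. Without some restriction of this kind they are false, so that
$\varepsilon=0$ is the correct form. We check this in the \textbf{Appendix},
where we also show that the constant in (\ref{abs}) is optimal.\bigskip

Let us recall the earlier approaches.\medskip

$\bullet$ For bounded classical solutions, (\ref{abs}) follows by interpolation
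from (\ref{dec}) and the gradient bound $|\nabla u|^{q}\leqq u/((q-1)t)$ of
\cite{BeLa}; see \cite{BASoWe}. The gradient bound was extended in \cite{Bi},
with the help of supersolutions, to all nonnegative classical solutions when
$\nu>0$. This covers the weak solutions if $q\leqq2$.\medskip

$\bullet$ For general weak solutions, the proof in \cite{BiDao2} starts from the
local regularity results of \cite{BiDao1}. It obtains (\ref{dec}) by
mollification and testing with powers of $u$, together with Kato's inequality
when $q^{\prime}\leqq N/r$. It then derives energy identities, and concludes by
Moser's iteration or a Gagliardo-Nirenberg inequality, according to the position
of $q$ and of $2$ with respect to $N$. A further bootstrap is used for
$r=1$.\medskip

The ingredients of our proof are not new. Lemma \ref{local} below is the cut-off
estimate of \cite{BiDao2} and \cite[Lemma 3.2]{Bi} in its simplest case, and we
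reprove it. For smooth bounded solutions, (\ref{idea}) is the bound given by a
constant control in the stochastic control interpretation of (\ref{eq}), see
\cite{FlSo}. Up to signs, the corresponding operator is the one iterated by
Blessing and Kupper \cite{BlKu} to construct the semigroup. Testing with a
solution of a backward drift-diffusion equation is the principle of the adjoint
method \cite{Ev}, \cite{CaGoMe}. For $\nu=0$, (\ref{idea}) is one half of the
Hopf-Lax formula, whose use for sharp supremum bounds is known, see \cite{Ge};
see also \cite{Li} for regularizing effects in first order equations. Our
contribution is to observe that the cut-off estimate on \textit{unit} balls
already justifies (\ref{idea}) for every weak solution, and that this suffices
for the whole theorem.

\section{Integral lemmas\label{lemmas}}

In this section $u$ and $u_{0}$ are as in Lemma \ref{key}, and
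$f=|\nabla u|^{q}$. We fix $\xi\in\mathcal{D}(B(0,2))$ with $0\leqq\xi\leqq1$
and $\xi=1$ on $B(0,1)$.

Let $E$ be the set of times which are Lebesgue points of
$t\mapsto u(.,t)\in L^{1}(B(0,n))$ for every integer $n\geqq1$. It has full
measure, and it is $(0,T)$ if $u\in C((0,T);L_{loc}^{1}(\R^{N}))$. For
$\tau<t$ in $E$ and $\psi\in C_{c}^{\infty}(\R^{N}\times[0,t])$, we have
\begin{equation}
\int(u\psi)(.,t)\,dx+\int_{\tau}^{t}\!\!\int f\psi\,dxds=\int(u\psi)(.,\tau)\,dx
+\int_{\tau}^{t}\!\!\int u(\psi_{s}+\nu\Delta\psi)\,dxds. \label{weak}
\end{equation}
Indeed it suffices to test (\ref{eq}) with
$\psi(x,s)\min\{1,(s-\tau)/h,(t-s)/h\}^{+}$, which is admissible by
mollification, and let $h\rightarrow0$.\medskip

First we see that the absorption prevents any growth at infinity.

\begin{lemma}
\label{local}There is a constant $C$ such that, for all $a\in\R^{N}$ and
$t\in E$,
\begin{equation}
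\int_{B(a,1)}u(.,t)\,dx+\int_{0}^{t}\!\!\int_{B(a,1)}f\,dxds\leqq C(1+t).
\label{uloc}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(x)=\xi^{m}(x-a)$, where $m\geqq q^{\prime}$ is an integer. By Young's
inequality,
\[
\nu|\nabla u||\nabla\zeta|\leqq\tfrac{1}{2}f\zeta+C(q,m,\nu)
\left(\xi^{m-q^{\prime}}|\nabla\xi|^{q^{\prime}}\right)(x-a).
\]
We take $\psi=\zeta$ in (\ref{weak}) and integrate the last term by parts. This
gives
\[
\int u(.,t)\zeta\,dx+\frac{1}{2}\int_{\tau}^{t}\!\!\int f\zeta\,dxds\leqq
\int u(.,\tau)\zeta\,dx+Ct,
\]
with $C$ independent of $a$. As $\tau\rightarrow0$, the integral on the right
tends to $\int\zeta\,du_{0}\leqq u_{0}(B(a,2))$, which is bounded in $a$.
\end{proof}

Therefore rapidly decreasing test functions are allowed, and we can use the
heat kernel.\medskip

\begin{proof}[Proof of Lemma \ref{key}]
Fix $t\in E$, $b\in\R^{N}$ and $\varphi\in\mathcal{D}(\R^{N})$ with
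$\varphi\geqq0$, $\int\varphi\,dx=1$. For $0\leqq s\leqq t$, set
\[
\psi(x,s)=(S(t-s)\varphi)(x-(t-s)b).
\]
Then $\psi$ is smooth and nonnegative, and
\[
\psi_{s}+\nu\Delta\psi=b\cdot\nabla\psi,\qquad\int\psi(.,s)\,dx=1,\qquad
\psi(.,t)=\varphi,\qquad\psi(x,0)=k(tb-x).
\]
Moreover $\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded on
$\R^{N}\times[0,t]$ by a multiple of $w(x)=(1+|x|)^{-N-1}$. Summing (\ref{uloc})
over unit balls centred on the lattice $N^{-1/2}\mathbb{Z}^{N}$, and using
$|\nabla u|\leqq1+f$, we find
\begin{equation}
(u+f+|\nabla u|)\,w\in L^{1}(Q_{t}). \label{wei}
\end{equation}
In the same way $\int w\,du_{0}<\infty$.

We apply (\ref{weak}) to $\psi\xi_{R}$, where $\xi_{R}(x)=\xi(x/R)$ and
$R\geqq1$. Its last integrand is
\[
u\,b\cdot\nabla(\psi\xi_{R})+O(R^{-1})\,uw,
\]
and we integrate the first of these terms by parts. Next we let
$\tau\rightarrow0$. By (\ref{uloc}) and the definition of the trace,
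$\int(u\psi)(.,\tau)\xi_{R}\,dx$ tends to $\int\psi(.,0)\xi_{R}\,du_{0}$.
Finally we let $R\rightarrow\infty$, by (\ref{wei}) and dominated convergence.
We obtain
\begin{equation}
\int u(.,t)\varphi\,dx+\int_{0}^{t}\!\!\int\left(|\nabla u|^{q}+b\cdot\nabla
u\right)\psi\,dxds=(k\ast u_{0})(tb). \label{id}
\end{equation}
For $b=0$ this is (\ref{duh}) tested against $\varphi$, by the symmetry of
$S(t)$ and Tonelli's theorem. For any $b$, the double integral is at least
$-tL(b)$ by (\ref{young}). The choice $b=z/t$ gives (\ref{hl}), since
$tL(z/t)=t^{1-q^{\prime}}L(z)$.
\end{proof}

\section{The Cauchy problem in $\R^{N}$\label{cauchy}}

Here we prove Theorem \ref{main}. In both cases $u$ has the trace $u_{0}$, and
$u_{0}(B(a,2))\leqq C\Vert u_{0}\Vert_{r}$ for all $a$, where $r=1$ in case
(ii). Thus Lemma \ref{key} applies, with $E=(0,T)$ in case (i). We first obtain
the three estimates for $t\in E$.

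\subsection{Decay of the norms}

From (\ref{duh}),
\begin{equation}
0\leqq u(.,t)\leqq S(t)u_{0}. \label{sub}
\end{equation}
Since $S(t)$ does not increase the $L^{r}$ norm or the total mass, (\ref{dec})
follows.

\subsection{Regularizing effects}

If $\nu>0$, then (\ref{dif}) follows from (\ref{sub}) and H\"older's inequality,
because
$\Vert g_{t}\Vert_{r^{\prime}}\leqq\Vert g_{t}\Vert_{\infty}^{1/r}=(4\pi\nu
t)^{-N/2r}$.\medskip

To prove (\ref{abs}), take $\varphi$ as in Lemma \ref{key} (ii), and set
$M=\int u(.,t)\varphi\,dx$. We may suppose $M>0$. By (\ref{hl}),
\[
\left(M-t^{1-q^{\prime}}L(z)\right)^{+}\leqq(k\ast u_{0})(z),\qquad\forall
z\in\R^{N}.
\]
We raise this to the power $r$ and integrate in $z$. On the left we substitute
$z=M^{1/q^{\prime}}t^{1/q}y$, so that $t^{1-q^{\prime}}L(z)=ML(y)$. On the right
we use $\Vert k\Vert_{1}=1$. The result is
\[
K\,M^{r+\frac{N}{q^{\prime}}}\,t^{\frac{N}{q}}\leqq\Vert k\ast u_{0}\Vert_{r}
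^{r}\leqq\Vert u_{0}\Vert_{r}^{r},\qquad\text{that is,}\qquad
M\leqq K^{-\frac{\varpi}{r}}\,t^{-\sigma}\Vert u_{0}\Vert_{r}^{\varpi}.
\]
This bound does not depend on $\varphi$. Letting $\varphi$ run over the
translates of a sequence of mollifiers, we get (\ref{abs}).

\subsection{Continuity in time}

(i) Let $t_{n}\rightarrow t$ in $[0,T)$. By (\ref{sub}) and the strong
continuity of $S$ on $L^{r}(\R^{N})$, together with the convergence
$u(.,t_{n})\rightarrow u(.,t)$ in $L^{r}(B(0,R))$,
\[
\limsup_{n\rightarrow\infty}\Vert u(.,t_{n})-u(.,t)\Vert_{r}\leqq2\Vert
S(t)u_{0}\Vert_{L^{r}(\{|x|>R\})}
\]
for every $R>0$. The right-hand side tends to $0$ as $R\rightarrow\infty$, hence
$u\in C([0,T);L^{r}(\R^{N}))$.\medskip

(ii) Integrating (\ref{duh}) over $\R^{N}$, we see that
$|\nabla u|^{q}\in L^{1}(Q_{T})$. As $S$ is a strongly continuous contraction
semigroup on $L^{1}(\R^{N})$, the integral term $F(t)$ of (\ref{duh}) belongs to
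$C([0,T);L^{1}(\R^{N}))$. The map $t\mapsto S(t)u_{0}$ belongs to
$C((0,T);L^{1}(\R^{N}))$ as well. For $\nu>0$ this is true of $t\mapsto g_{t}$.
For $\nu=0$ the map is constant, and (\ref{duh}) itself shows that
$u_{0}\in L^{1}(\R^{N})$. Thus $S(t)u_{0}-F(t)$ is a continuous representative
of $u$, and (\ref{dec})--(\ref{dif}) extend from the dense set $E$ to $(0,T)$.
The proof of Theorem \ref{main} is complete.\hfill\rule{0.5em}{0.5em}

\section{Appendix}

The two examples below justify the comments following Theorem \ref{main}. They
play no part in its proof.\medskip

$\bullet$ Let $\nu=0$, $T=1$, $M>0$, and
\[
u(x,t)=\left(M-(1-t)^{1-q^{\prime}}L(x)\right)^{+}.
\]
This function is locally Lipschitz on $\R^{N}\times[0,1)$. Since
$|\nabla L|^{q}=(q^{\prime}-1)L$, it satisfies (\ref{eq}) almost everywhere, and
so it is a weak solution. We have $\Vert u(.,t)\Vert_{\infty}=M$ and
$\Vert u_{0}\Vert_{r}^{r}=KM^{r+N/q^{\prime}}$, so (\ref{abs}) becomes an
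equality as $t\rightarrow1$. Hence no smaller constant is valid for all
$\nu\geqq0$. For $q=N$ and $t=1/2$, the first bound in (\ref{eps}) would read
$M\leqq CM^{1+\varepsilon}$, which fails for small $M$.\medskip

$\bullet$ Let $\nu>0$, $N=q=2$, $T=\infty$, and take $h\in\mathcal{D}(\R^{2})$
with $0\leqq h\leqq1/2$, $h\not\equiv0$. Then $v=-\nu\ln(1-S(t)h)$ is a smooth
solution of (\ref{eq}), positive for $t>0$, and so is
$v(x/\ell,t/\ell^{2})$ for any $\ell>0$. Applied to the latter at time
$\ell^{2}$, the second bound in (\ref{eps}) would give
\[
0<\Vert v(.,1)\Vert_{\infty}\leqq C\ell^{-\frac{2\varepsilon}{r}}\Vert
v(.,0)\Vert_{r},
\]
which fails for large $\ell$.

\end{document}
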